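\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rch}{\mathcal{R}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\Large\textbf{Revealed Betweenness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Betweenness preferences are one of the main alternatives to expected
utility. We characterize the finite sets of weak and strict comparisons between
lotteries that such a preference can generate, and we determine the complexity of
the test for every number of prizes. The data are consistent with the model exactly
when their local utilities can be scaled to form a chain. For a complete ranking of
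the observed lotteries, this is a linear program. For arbitrary comparisons, the
test takes polynomial time with at most four prizes and is NP-complete with five or
more. The threshold is the same when the preference must respect first-order
stochastic dominance. Under that requirement, with three prizes, it suffices to
check the observations two at a time.
\end{abstract}

\section{Introduction}

The betweenness axiom requires a mixture of two lotteries to be ranked between
them. It keeps the flat indifference sets of expected utility but does not force
them to be parallel, and so it can accommodate the Allais paradox. The class of
preferences it defines (Dekel, 1986; Chew, 1989) contains weighted utility (Chew,
1983) and disappointment aversion (Gul, 1991).

The usual test of the axiom compares two lotteries with a mixture of them. Such a
test does not exhaust the implications of the model: four lotteries, no three of
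them collinear, can already refute it. For expected utility, consistency with
finitely many comparisons reduces to a system of linear inequalities. To our
knowledge, no necessary and sufficient test has been available for the betweenness
class, nor has it been known whether an efficient one exists. We settle both
questions.

An indifference set of a betweenness preference is the zero set of a vector, its
\emph{local utility}. Two indifference sets are disjoint when their local utilities
can be scaled so that one exceeds the other in every coordinate. Theorem
\ref{thm:char} shows that the existence of a chain of such vectors characterizes
the model, and it gives an equivalent condition stated in terms of lotteries alone.
If the observed lotteries are completely ranked, the chain solves a linear program.

Most data sets rank only some pairs, and the order of the chain is then unknown.
Theorem \ref{thm:main}, our main result, says how hard it is to find. \emph{The
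test takes polynomial time with at most four prizes, and it is NP-complete with any
fixed number of prizes from five on.} Both halves come from viewing a preference as
an increasing path of local utilities that must avoid certain wedges. With four
prizes, a topological argument shows that the points such a path can reach on the
edge of a wedge form only polynomially many intervals, which can be computed one
after another. With five prizes there is enough room to make the path evaluate an
absolute value, and repeated use of this operation encodes an NP-complete problem.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:char} gives the
characterization and treats the case of three prizes. Section \ref{sec:complex}
states the complexity result and explains its two halves. Appendix 1 proves a
general theorem on increasing paths, and Appendix 2 contains the other proofs.

\subsection{Related Literature}

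Tests on finite data go back to Afriat (1967) for consumer demand and Fishburn
(1975) for expected utility; see Chambers and Echenique (2016). Camerer and Ho
(1994) review and extend the experiments on betweenness. Polisson, Quah and Renou
(2020) test disappointment aversion, a subclass, on portfolio choices. For the
whole class, Gauthier, Malhotra and Troccoli Moretti (2026) derive a restriction on
the demand function that is necessary but in general not sufficient, and Lin (2026)
studies identification from random choice. Our results are necessary and sufficient,
cover the whole class, and use finitely many observations.

A second literature asks when an incomplete relation extends to a preference with a
given property. Caradonna and Chambers (2024) treat invariance axioms, including
independence. Scapparone (1999) and Quah and Tang (2026) treat convexity. The
condition of Quah and Tang closes a set under the inferences that the axiom allows
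and then checks a disjointness requirement. Statement (iii) of our Theorem
\ref{thm:char} uses the same technique with a different closure. Betweenness
implies convexity of both a preference and its reverse, but Example 1 shows that
testing these two properties separately is not enough. Other revealed preference
tests are known to be NP-hard, notably that of weak separability (Echenique, 2014;
Cherchye et al., 2015).

Several of our tools have precedents. Finocchiaro and Frongillo (2018) rescale the
normals of level sets to make them monotone, in the context of elicitation. Canny
and Reif (1987) prove hardness in fixed dimension by repeatedly doubling a family
of paths. Our count of intervals uses the piecewise linear Morse theory of Banchoff
(1967), and Proposition \ref{prop:three} uses a max--min argument of the kind found
in Baker and Pixley (1975).

\section{Preliminaries}\label{sec:prelim}

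There are $n\ge2$ prizes. The set of lotteries is the unit simplex
$\Delta\subseteq\R^n$, with vertices $\delta_1,\dots,\delta_n$. For vectors, $f\ge g$
and $f\gg g$ denote weak and strict inequality in every coordinate, and
$\one=(1,\dots,1)$. A \emph{chain} is a set totally ordered by $\ge$.

A \emph{betweenness preference} is a complete, transitive and continuous relation
$\succsim$ on $\Delta$ such that, for all $\alpha\in(0,1)$,
\[
p\succ q\ \Rightarrow\ p\succ\alpha p+(1-\alpha)q\succ q,\qquad
p\sim q\ \Rightarrow\ p\sim\alpha p+(1-\alpha)q .
\]
It is \emph{monotone} if $p\succ q$ whenever $p\ne q$ and $p$ first-order
stochastically dominates $q$, where prizes with higher indices are better.

A \emph{data set} is a pair $(R,P)$ of finite relations on $\Delta$, not both
empty. A \emph{betweenness completion} of it is a betweenness preference with
$R\subseteq{\succsim}$ and $P\subseteq{\succ}$. Let $Q$ be the set of lotteries $q$
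such that $pRq$ or $pPq$ for some $p$.

In statements about complexity, probabilities are rational and written in binary,
and \emph{size} means encoding length. We use two standard facts.

\smallskip\noindent\textbf{(LP)} Feasibility of a rational system of weak and strict
linear inequalities is decidable in polynomial time. A feasible system has a
solution of polynomial size, and a finite optimal value of a linear program has
polynomial size (Schrijver, 1986).

\smallskip\noindent\textbf{(QE)} Consider a first-order formula over $\R$ whose atoms
are rational linear inequalities. If the numbers of variables and quantifiers are
bounded, an equivalent quantifier-free formula can be computed in polynomial time
(by the method of Ferrante and Rackoff, 1975).

\section{Betweenness Completion}\label{sec:char}

\subsection{Characterization}

We begin with an example of how the axiom restricts lotteries that are not mixtures
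of one another.

\medskip\noindent\textbf{Example 1.} Let $n=3$ and
\[
p^1=(.25,.5,.25),\quad p^2=(.5,0,.5),\quad p^3=(.4,0,.6),\quad p^4=(.2,.5,.3),
\]
and suppose that we observe $p^4\succ p^3\succ p^2\succ p^1$. These lotteries are the
vertices of a quadrilateral. Strict comparisons extend to a convex preference if
every finite set has a member that is not observed to beat any point of the set's
convex hull (Quah and Tang, 2026, Theorem 1). Hence both this ranking and its
reverse have convex extensions.

However, $p^1$ is the midpoint of $p^2$ and $\delta_2$, so betweenness gives
$p^1\succ\delta_2$. Likewise $p^4$ is the midpoint of $p^3$ and $\delta_2$, so
$\delta_2\succ p^4$. There is therefore no betweenness completion. \qed

\medskip
The contradiction comes from extending segments beyond the observed lotteries. To
record all such inferences, call an ordered partition $(A_1,\dots,A_m)$ of the
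lotteries appearing in the data a \emph{ranking}. The classes are listed from worst
to best. The ranking \emph{extends} $(R,P)$ if, for $p\in A_l$ and $q\in A_k$, $pRq$
implies $l\ge k$ and $pPq$ implies $l>k$. Define its \emph{shadows} by
\[
W_0=\{0\},\qquad W_k=(W_{k-1}+\spn A_k)\cap\R^n_+ .
\]
Under betweenness, the lotteries in $\spn A_k$ are indifferent to those in $A_k$,
and the lotteries in $W_k$ are no better. This suggests the first definition below.
The second expresses the same restriction through local utilities.

\begin{definition}
A ranking is unobstructed if $W_{k-1}\cap\spn A_k=\{0\}$ for $k=1,\dots,m$.
\end{definition}

\begin{definition}
A supporting chain for $(R,P)$ is a family $(f^q)_{q\in Q}$ in $\R^n$ such that

\emph{(a)} $f^q\cdot q=0$;

\emph{(b)} $f^q\cdot p\ge0$ if $pRq$, and $f^q\cdot p>0$ if $pPq$;

\emph{(c)} for all $q,q'\in Q$, either $f^q=f^{q'}$, $f^q\gg f^{q'}$ or $f^{q'}\gg f^q$.

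\noindent It is monotone if $f^q_1<\dots<f^q_n$ for every $q$.
\end{definition}

\begin{theorem}\label{thm:char}
The following are equivalent for every data set $(R,P)$.

\emph{(i)} It has a betweenness completion.

\emph{(ii)} It has a supporting chain.

\emph{(iii)} Some unobstructed ranking extends it.

\noindent It has a monotone betweenness completion if and only if it has a monotone
supporting chain.
\end{theorem}

In Example 1, $\delta_2\in W_2$ and hence $p^4\in W_3$, so the observed ranking is
obstructed.

\medskip\noindent\textbf{Remark 1.} Once the alternative that holds in (c) is
specified for each pair, conditions (a)--(c) are linear. By (LP), a complete ranking
can therefore be tested in polynomial time for any number of prizes. The general
problem is in NP.

\medskip\noindent\textbf{Remark 2.} Lower contour sets of a betweenness preference
are convex. A lottery is thus optimal in a polytope exactly when it is weakly
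preferred to each vertex. So the theorem also covers choices from linear budgets of
lotteries, such as those collected by Feldman and Rehbeck (2022).

\medskip\noindent\textbf{Remark 3.} Adding a new best prize that has probability zero
in all observations changes neither test. A supporting chain extends by setting
$f^q_{n+1}=f^q_n+1$, and restricts by deleting this coordinate.

\subsection{Three Prizes}

Many experiments use three prizes. In that case the test has a simple form, which
resembles the sufficiency of the weak axiom for two goods (Rose, 1958).

\begin{proposition}\label{prop:three}
Let $n=3$. A data set has a monotone betweenness completion if and only if every
subset of at most two of its comparisons has one.
\end{proposition}

\section{Complexity of the Test}\label{sec:complex}

Theorem \ref{thm:char} leaves exponentially many rankings to examine. The next
theorem says exactly when this search can be avoided, assuming P $\ne$ NP.

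\begin{theorem}\label{thm:main}
Fix $n$, and consider the problem of deciding whether a data set has a betweenness
completion.

\emph{(i)} If $n\le4$, the problem is solvable in polynomial time.

\emph{(ii)} If $n\ge5$, the problem is NP-complete, even when $R=\emptyset$.

\noindent Both statements also hold for monotone betweenness completions.
\end{theorem}

\subsection{Algorithm for Four Prizes}

Joining the members of a supporting chain by segments gives an increasing path. Each
comparison restricts the point at which this path crosses a hyperplane
$\{f:f\cdot q=0\}$. We rewrite each restriction as the requirement that the path
avoid a wedge $\{L\cdot f<0<M\cdot f\}$, where $L$ and $M$ are nonnegative and each
has a zero coordinate.

An admissible path can be replaced by a sequence of short axis-parallel paths that
join edges of wedges. The algorithm computes the reachable part of each edge, in an
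order in which every part depends only on those already found. The main work, done
in Appendix 1, is to show that these parts have descriptions of polynomial size.

\medskip\noindent\textbf{Remark 4.} For $n\le4$ a completion can also be constructed
in polynomial time. For each pair of observed lotteries in turn, add a strict
comparison or an indifference that keeps the test positive, and then apply Remark 1.
Out-of-sample predictions follow as in Varian (1982): every completion satisfies
$p\succsim q$ exactly when adding $qPp$ makes the test fail.

\subsection{Hardness with Five Prizes}

With five prizes, we normalize the first coordinate of a local utility and obtain a
point of $\R^4$. Comparisons can then force an increasing path to meet prescribed
polyhedra. Four such polyhedra force a path that leaves one line at parameter $s$ to
arrive on another at parameter $|s|-c$. After $m$ repetitions, the parameters that
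lead to $0$ are the $2^m$ signed sums $\pm c_1\pm\dots\pm c_m$. Imposing one such
condition on the later part of the path and another on the earlier part encodes
\textsc{Partition}.

\medskip\noindent\textbf{Remark 5.} The reduction uses probabilities with long
binary expansions, and we do not claim strong NP-hardness. We have also not tried to
optimize the exponent in Theorem \ref{thm:main}(i).

\section*{Appendix 1: Increasing Paths among Wedges}

The input in this appendix consists of rational vectors
$b,L_1,M_1,\dots,L_N,M_N\in\R^4$ and a rational polyhedral cone $S\subseteq\R^4$ that
satisfy two conditions.

\smallskip\noindent\textbf{(W1)} $L_k$ and $M_k$ are nonnegative, each has a zero
coordinate, and $L_k+M_k\gg0$.

\noindent\textbf{(W2)} $b\gg0$, and every $f\in S\setminus\{0\}$ satisfies
$b\cdot f=0$ and $(L_k+M_k)\cdot f<0$ for all $k$.

\smallskip\noindent We call the $2N$ vectors $L_k,M_k$ the \emph{forms}. A point $f$
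is \emph{free} if
\begin{equation}\label{eq:free}
L_k\cdot f\ge0\quad\text{or}\quad M_k\cdot f\le0\qquad\text{for every }k.
\end{equation}
A \emph{path} is a continuous map $[0,1]\to\R^4$ that is nondecreasing in each
coordinate. It is free if all its points are. Let $\Rch$ be the set of endpoints of
free paths that start in $S\setminus\{0\}$. This set is closed under positive
scaling. Since $b\gg0$, each $f\in\Rch$ either lies in $S\setminus\{0\}$ or has
$b\cdot f>0$. In particular, $0\notin\Rch$.

\begin{theoremA}
Whether $\one\in\Rch$ can be decided in polynomial time.
\end{theoremA}

By (W1), $L_k$ and $M_k$ are linearly independent, so the \emph{edge}
$\ell_k=\{f:L_k\cdot f=M_k\cdot f=0\}$ is a two-dimensional subspace. Call $k$
\emph{pending} for $(g,f)$ if $L_k\cdot g<0<M_k\cdot f$. A path from $g$ to $f$ can
violate \eqref{eq:free} only for pending $k$. Moreover,
\begin{equation}\label{eq:pass}
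\begin{gathered}
\text{if $k$ is pending, every free path from $g$ to $f$}\\
\text{contains a point $h$ with } L_k\cdot h\ge0\ge M_k\cdot h .
\end{gathered}
\end{equation}
Indeed, the closed sets $\{M_k\cdot h\le0\}$ and $\{L_k\cdot h\ge0\}$ cover the path
and contain $g$ and $f$ respectively, so they intersect on it.

For $g\le f$, the \emph{staircase} from $g$ to $f$ raises the four coordinates one at
a time, in their natural order. Write $g\to f$ if $g\le f$ and the staircase is
free. Define the \emph{rank}
\[
\rho(f)=\sum_k\big(\sgn(L_k\cdot f)+\sgn(M_k\cdot f)\big).
\]

\begin{lemma}\label{lem:stair}
Suppose there is a free path from $g$ to $f$. Then either $g\to f$, or there is a
free path from $g$ to some $h\in\bigcup_k\ell_k$ with $\rho(h)<\rho(f)$ and $h\to f$.
\end{lemma}

\begin{proof}
We use induction on the number of indices pending for $(g,f)$. Let $\gamma_0$ be a
free path and $\gamma_1$ the staircase, and suppose that $\gamma_1$ is not free. Each
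$\gamma_\lambda=(1-\lambda)\gamma_0+\lambda\gamma_1$ is a path from $g$ to $f$. The set
of $\lambda\in[0,1]$ for which it is free is closed. Let $\lambda^*<1$ be the largest
element of this set.

Some pending $k$ is violated along a sequence $\lambda\downarrow\lambda^*$. By
compactness, $\gamma_{\lambda^*}$ contains a point with $L_k\cdot h\le0\le M_k\cdot h$.
By \eqref{eq:pass}, it also contains one with $L_k\cdot h\ge0\ge M_k\cdot h$. Between
these two points, monotonicity forces one of the two forms to vanish identically,
and the other has a zero. So $\gamma_{\lambda^*}$ contains some $h\in\ell_k$.

We have $h\le f$ and $M_k\cdot h=0<M_k\cdot f$, so $\rho(h)<\rho(f)$. Every index
pending for $(h,f)$ is pending for $(g,f)$, and $k$ is not pending for $(h,f)$. Apply
the induction hypothesis to $(h,f)$.
\end{proof}

\begin{lemma}\label{lem:poly}
A point $f$ lies in $\Rch$ if and only if there are $f^0\in S\setminus\{0\}$ and
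$f^0\le f^1\le\dots\le f^{N+1}=f$ such that, for all $j\le N$ and all $k$, either
$L_k\cdot f^j\ge0$ or $M_k\cdot f^{j+1}\le0$.
\end{lemma}

\begin{proof}
The condition makes every segment $[f^j,f^{j+1}]$ free. Conversely, given a free
path, choose a point as in \eqref{eq:pass} for each pending $k$. List these points in
increasing order, with repetitions if needed.
\end{proof}

The next lemma is where we use the dimension.

\begin{lemma}\label{lem:few}
For each $k$, the set $J_k=\Rch\cap\ell_k\cap\{f:b\cdot f=1\}$ is a union of $O(N^5)$
compact intervals whose endpoints have polynomial size.
\end{lemma}

\begin{proof}
Put $w=L_k+M_k$. Let $F$ be the set of free points with $L_k\cdot f\le0$ and
$M_k\cdot f\le0$, and let $X=\Rch\cap F$.

\medskip\noindent\emph{Step 1: A compact polyhedron.} By Lemma \ref{lem:poly},
$X\cup\{0\}$ is a finite union of projections of polyhedral cones, each defined by a
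system of polynomial size. Here we may allow $f^0=0$, because $f\ge0$ and
$w\cdot f\le0$ imply $f=0$.

On $X$ we have $b\cdot f\ge0\ge w\cdot f$, and by (W2) the two values are not both
zero. So the intersection of $X$ with the affine space $H=\{f:(b-w)\cdot f=1\}$ is a
compact, possibly nonconvex, polyhedron $X_H$. On $X_H$ the function $t(f)=b\cdot f$
takes values in $[0,1]$, and $J_k=X_H\cap\{t=1\}$. It follows that $J_k$ is a finite
union of compact intervals, with endpoints of polynomial size by (LP). It remains to
count its components.

The forms divide $\R^4$ into $O(N^3)$ convex cells according to their signs, and $F$
is a union of cells. Each point of $X$ is joined within $X$ to a point of
$S\setminus\{0\}$. Each cell in $F$ meets $S\setminus\{0\}$ in a convex subset of $X$.
Hence $X$, and with it $X_H$, has $O(N^3)$ components.

\medskip\noindent\emph{Step 2: Counting local maxima.} Triangulate $X_H$. Choose $b'$
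close to $b$ so that the height $t'(f)=b'\cdot f$ takes distinct values at the
vertices. For $x\in X_H$ put
\[
r_x=b'-t'(x)(b-w),
\]
so that $r_x\cdot y=t'(y)-t'(x)$ for $y\in H$. If $b'=b$, then $r_x$ is a convex
combination of $b\gg0$ and $w\gg0$. So we may assume that $r_x\gg0$ for all
$x\in X_H$.

The set $J_k$ is a subcomplex. If $b'$ is close enough to $b$, the highest vertex of
each component of $J_k$ is a local maximum of $t'$, that is, it has no higher
neighbor. For a vertex $x$, let $c(x)$ be the number of components of its upper link,
the part of its link spanned by higher vertices.

Build the complex by adding vertices from the highest to the lowest. A local maximum
creates one component. Any other vertex lowers the number of components by at most
$c(x)-1$. By Step 1, the number of local maxima is therefore at most
\begin{equation}\label{eq:morse}
O(N^3)+\sum_x\max\{c(x)-1,0\}.
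\end{equation}

Fix a vertex $x$ and write $r=r_x$. Let $K$ and $\Phi$ be the tangent cones of $X$ and
$F$ at $x$. Thus $X$ and $F$ agree near $x$ with $x+K$ and $x+\Phi$. Both cones are
closed and invariant under adding multiples of $x$, and $0\in K\subseteq\Phi$. The
upper link is a deformation retract of the part of the link above $x$. So $c(x)$ is
the number of components of
\[
K^+=\{y\in K:r\cdot y>0\}.
\]
Since a free path can be prolonged by a free increasing segment,
\begin{equation}\label{eq:forward}
y\in K,\quad d\ge0,\quad[y,y+d]\subseteq\Phi\quad\Longrightarrow\quad y+d\in K .
\end{equation}

Call a form \emph{active} if it vanishes at $x$. The cone $\Phi$ is obtained from the
conditions defining $F$ as follows: drop each condition that has an inequality
holding strictly at $x$, and in the others keep only the inequalities whose forms are
active.

We show that $c(x)\le1$ if the active forms span a space of dimension at most two,
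and that $c(x)=O(N^2)$ otherwise. In the latter case $x$ is the unique point of $H$
at which some three independent forms vanish, and there are $O(N^3)$ such points.
The lemma then follows from \eqref{eq:morse}.

\medskip\noindent\emph{Step 3: Dimension at most two.} We first record a consequence
of \eqref{eq:forward}.

\smallskip\noindent$(\ast)$ If a cone $\Phi'\subseteq\Phi$ contains $0$ and satisfies
$\Phi'+\R_+e\subseteq\Phi'$ for a coordinate vector $e$, then $K^+\cap\Phi'$ is
connected.

\smallskip\noindent Indeed, let $y\in K^+\cap\Phi'$ and $\lambda\in[0,1]$. Applying
\eqref{eq:forward} to $\lambda y$ gives $\lambda y+(1-\lambda)e\in K^+\cap\Phi'$. So this
set is star-shaped about $e$.

If the active forms have a common zero coordinate, then $(\ast)$ applies to $\Phi$.
Suppose they do not. Their span then has dimension two and contains a strictly
positive vector, namely their sum. It meets $\R^4_+$ in a two-dimensional cone whose
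relative interior consists of strictly positive vectors. By (W1), every active form
lies on one of the two extreme rays of this cone.

Let $\alpha$ and $\beta$ be the linear functions given by these rays. Choose
coordinate vectors $e,e'$ with $\alpha(e)=0<\beta(e)$ and $\beta(e')=0<\alpha(e')$. The
cone $\Phi$ is defined by some of the six conditions
\[
\alpha\ge0,\quad\alpha\le0,\quad\beta\ge0,\quad\beta\le0,\quad
(\alpha\ge0\text{ or }\beta\le0),\quad(\beta\ge0\text{ or }\alpha\le0).
\]
If none of the conditions present contains the inequality $\beta\le0$, then
$\Phi+\R_+e\subseteq\Phi$ and $(\ast)$ applies. The same holds for $\alpha\le0$ and $e'$.

In the remaining case, $\alpha$ and $\beta$ never have strictly opposite signs on
$\Phi$. So $\Phi$ is the union of
\[
\Phi_-=\Phi\cap\{\alpha\le0,\ \beta\le0\}\quad\text{and}\quad
\Phi_+=\Phi\cap\{\alpha\ge0,\ \beta\ge0\}.
\]
The last two conditions hold automatically on these quadrants. Hence $\Phi_-$ and
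$\Phi_+$ are convex cones, and both contain $Z=\{\alpha=\beta=0\}$.

From a point of $K^+\cap\Phi_-$, move along $e$ until $\beta=0$ and then along $e'$
until $\alpha=0$. This motion stays in $\Phi_-$, so by \eqref{eq:forward} it stays in
$K^+$, and it ends in $Z$. It thus suffices to show that $K^+\cap\Phi_+$ is connected
or empty.

If $\Phi_+\ne Z$, then $\Phi_+$ contains $e$ or $e'$, and $(\ast)$ applies to $\Phi_+$.
If $\Phi_+=Z$, note that $Z$ is two-dimensional and contains $x$. The set $K^+\cap Z$
is invariant under positive scaling and under adding multiples of $x$, so it is
empty or an open half-plane. In every case $c(x)\le1$.

\medskip\noindent\emph{Step 4: Dimension three.} Work in the plane
$\Pi=\{y\in\R^4/\R x:r\cdot y=1\}$, with any Euclidean metric. Let $U$ be the closed
polyhedral set that $K$ induces in $\Pi$. It has $c(x)$ components. Let $E$ be the
image in $\Pi$ of $\{d\ge0:r\cdot d=1\}$, a compact convex set. The active forms cut
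out an arrangement of at most $2N$ lines in $\Pi$.

Take a component of $U$ and a point $y$ in it that is nearest to $E$. Suppose that
$y\notin E$ and that $y$ is not a vertex of the arrangement. The active forms
vanishing at $y$ are then proportional, so they all vanish on some coordinate vector.
Scale this vector to a point $e\in E$.

For $\lambda$ close to $1$, no active form changes sign on the segment from
$\lambda y$ to $\lambda y+(1-\lambda)e$. By \eqref{eq:forward}, the points
$\lambda y+(1-\lambda)e$ lie in the same component as $y$. They are closer to $E$ when
$\lambda<1$, a contradiction.

So every component contains a vertex of the arrangement or a point $y\in E$. In the
second case, let $\sigma$ be the relatively open face of the arrangement that
contains $y$. Then $\sigma$ lies in the image of $\Phi$, and \eqref{eq:forward}
applied at $0$ gives $E\cap\sigma\subseteq U$. Being convex, $E\cap\sigma$ lies in the
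same component as $y$. The arrangement has $O(N^2)$ vertices and faces, so
$c(x)=O(N^2)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Y_j$ be the set of points of rank $j$ in $\Rch\cap\bigcup_k\ell_k$. By Lemma
\ref{lem:stair},
\begin{equation}\label{eq:dp}
f\in\Rch\iff g\to f\ \text{ for some }\
g\in(S\setminus\{0\})\cup\bigcup_{j<\rho(f)}Y_j .
\end{equation}
By (W2), $\Rch\cap\ell_k$ consists of the positive multiples of $J_k$. The set
$\ell_k\cap\{b\cdot f=1\}$ is empty or a line, and the forms cut it into $O(N)$
intervals of constant rank. By Lemma \ref{lem:few}, each $Y_j$ is therefore described
by a list of maximal intervals whose total size is bounded by a fixed polynomial in
the size of the input.

Compute these lists for $j=-2N,\dots,2N$ in turn. Given the earlier lists, the right
side of \eqref{eq:dp} is a linear formula of polynomial size with a bounded number of
variables and quantifiers. (One quantified variable suffices to say that a side of
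the staircase is free.) By (QE), we can find its solutions on each interval of rank
$j$ in polynomial time. Merge them into maximal intervals to obtain the list for
$Y_j$. The merging keeps the size of the lists within the fixed bound at every stage.
Finally, evaluate \eqref{eq:dp} at $f=\one$.
\end{proof}

\section*{Appendix 2: Omitted Proofs}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Consider the following property of a ranking:
\begin{equation}\label{eq:lin}
\text{there are } f^1\gg\dots\gg f^m\text{ with } f^k\cdot q=0\text{ for all } q\in A_k .
\end{equation}
By Gordan's theorem of the alternative, \eqref{eq:lin} fails exactly when there are
$r^1,\dots,r^{m-1}\ge0$, not all zero, such that $\sum_k r^k\cdot(f^k-f^{k+1})=0$
whenever $f^k\perp A_k$ for all $k$. With $r^0=r^m=0$, this says that
$r^k-r^{k-1}\in\spn A_k$ for all $k$.

For such vectors $r^k\in W_k$, and the last nonzero one, say $r^{k-1}$, lies in
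$W_{k-1}\cap\spn A_k$. Conversely, a nonzero element of that intersection yields
such vectors by the definition of the shadows, with $r^k=\dots=r^m=0$. So a ranking
satisfies \eqref{eq:lin} if and only if it is unobstructed.

\medskip\noindent(i) $\Rightarrow$ (iii). Take the ranking induced by a completion
$\succsim$. If $\succsim$ is total indifference, then $m=1$ and we take $f^1=0$.
Otherwise we first find, for each lottery $q$, a vector $f$ such that $f\cdot p$ is
positive, zero or negative according as $p\succ q$, $p\sim q$ or $p\prec q$. This is
the local utility of Dekel (1986), and we recall the argument.

By betweenness, the best lotteries are those supported on the best prizes. If $q$ is
one of them, let $f$ be zero on these prizes and negative on the others. The worst
lotteries are handled symmetrically.

For any other $q$, the strict upper and lower contour sets are disjoint, nonempty,
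convex and open in $\Delta$. Separate them by a nonzero $f$ that is nonnegative on
the first and nonpositive on the second. As both sets have interior points, $f$
takes both signs on $\Delta$, and openness makes the two inequalities strict. A
lottery indifferent to $q$ is a limit of its mixtures with a best lottery, and also
of its mixtures with a worst one. Hence $f$ vanishes on it.

Let $f$ and $f'$ be the vectors obtained for $A_k$ and $A_{k+1}$. No lottery satisfies
$f\cdot p\le0\le f'\cdot p$. So the compact convex set
$\{(f\cdot p,-f'\cdot p):p\in\Delta\}$ misses the nonpositive quadrant. Strict
separation gives $\lambda,\mu\ge0$ with $\lambda f\gg\mu f'$, and a small perturbation
makes $\lambda$ and $\mu$ positive. Rescaling the vectors one after another yields
\eqref{eq:lin}.

If $\succsim$ is monotone, the vectors can be taken to have strictly increasing
coordinates. The extreme classes are $\{\delta_n\}$ and $\{\delta_1\}$, for which we
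choose $f_i=i-n$ and $f_i=i-1$. Every other class contains an interior lottery, and
shifting some of its mass from prize $i$ to prize $i+1$ shows that $f_{i+1}>f_i$.

\medskip\noindent(iii) $\Rightarrow$ (ii). Take vectors as in \eqref{eq:lin} and set
$f^q=f^k$ for $q\in Q\cap A_k$. If $p\in A_l$ with $l>k$, then
$f^k\cdot p>f^l\cdot p=0$. So (a)--(c) hold. The chain is monotone if the vectors have
strictly increasing coordinates.

\medskip\noindent(ii) $\Rightarrow$ (i). List the distinct members of the chain as
$f^1\gg\dots\gg f^m$. Define $\varphi:\R\to\R^n$ by $\varphi(k)=f^k$, linear
interpolation on $[1,m]$, and slope $-\one$ outside this interval. For each lottery
$p$, the function $v\mapsto\varphi(v)\cdot p$ decreases strictly and continuously
from $+\infty$ to $-\infty$. Let $V(p)$ be its zero.

Then $V(p)-v$ has the sign of $\varphi(v)\cdot p$, which is linear in $p$. Hence $V$
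represents a betweenness preference. By (a), $V(q)=k$ when $f^q=f^k$, and by (b) the
preference extends $(R,P)$. If the chain is monotone, every $\varphi(v)$ has strictly
increasing coordinates, so the preference is monotone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Only sufficiency needs proof. The boundary of $\Delta$ consists of two arcs from
$\delta_1$ to $\delta_3$:
\[
h(v)=(1-v,0,v),\quad v\in[0,1],\qquad k(s)=(s^-,1-|s|,s^+),\quad s\in[-1,1],
\]
where $s^\pm=\max\{\pm s,0\}$. Call an increasing homeomorphism
$\theta:[0,1]\to[-1,1]$ \emph{admissible} if $v-1<\theta(v)<v$ for $0<v<1$. A monotone
betweenness preference determines an admissible $\theta$ through
$k(\theta(v))\sim h(v)$. The bounds hold because $k(v)$ dominates $h(v)$, which
dominates $k(v-1)$.

Conversely, let $\theta$ be admissible. The segments $[h(v),k(\theta(v))]$ are
disjoint, since their endpoints do not interlace, and they cover $\Delta$ by
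continuity. For $0<v<1$, the bounds on $\theta(v)$ say that the segment is the zero
set of a vector $(-v,u-v,1-v)$ with $0<u<1$. Assigning utility $v$ to the segment
therefore defines a monotone betweenness preference.

Along any chord of $\Delta$, a betweenness preference is constant or strictly
monotone. So a comparison of distinct lotteries is equivalent to the same comparison
of the endpoints of the chord through them. If both endpoints lie on one arc, or if
the two lotteries coincide, the comparison holds for all admissible $\theta$ or for
none. The hypothesis rules out the second possibility.

Every other comparison is a weak or strict bound on $\theta(v)$ at a single $v$. For
each lower bound $i$ and upper bound $j$, choose an admissible $\theta_{ij}$ that
satisfies both. Admissibility is preserved by finite maxima and minima, and
$\max_i\min_j\theta_{ij}$ satisfies all the bounds. If there are bounds of only one
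kind, take the maximum or minimum of the individual solutions. If there are none,
take $\theta(v)=2v-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Remark 3 we may take $n=4$. If $P=\emptyset$ and monotonicity is not required,
total indifference is a completion. Otherwise every supporting chain has a nonzero
member. All its members are then nonzero, since a vector that is strictly positive
or strictly negative cannot satisfy (a).

\medskip\noindent\emph{Step 1: Closed conditions.} For $\varepsilon\in(0,1/4)$ let
\[
C=\{d\in\R^4:d_i\ge\varepsilon\,\one\cdot d\text{ for all }i\}.
\]
Every nonzero element of $C$ is strictly positive. For $q\in Q$, let $G_q$ be the set
of $f$ such that
\[
f\cdot q=0,\qquad f\cdot p\ge0\ \text{ if }pRq,\qquad
f\cdot p\ge\varepsilon\|f\|_\infty\ \text{ if }pPq .
\]
In the monotone case, also require $f_{i+1}-f_i\ge\varepsilon\|f\|_\infty$ for
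$i=1,2,3$. Thus $G_q$ is defined by $f\cdot q=0$ and polynomially many inequalities of
the form $h\cdot f\ge0$.

By (LP), if a supporting chain of the required kind exists, then one of polynomial
size does. We can therefore compute an $\varepsilon$ of polynomial size for which the
data pass the test if and only if
\begin{equation}\label{eq:closed}
\text{there are nonzero } f^q\in G_q\text{ such that }
f^q-f^{q'}\in C\cup(-C)\text{ for all }q,q' .
\end{equation}

\medskip\noindent\emph{Step 2: A starting set.} For prizes $i\ne j$ let
\[
b=(1+\varepsilon)\delta_j-\varepsilon\delta_i,\qquad
S=\{f:b\cdot f=0,\ f_i\le f_l\le f_j\text{ for all }l\}.
\]
If $d\in C\setminus\{0\}$, then $b\cdot d\ge\varepsilon^2\,\one\cdot d>0$. If
$f\in S\setminus\{0\}$, then $f_j=-\varepsilon(f_j-f_i)<0$, so $f\cdot q<0$ for every
lottery $q$.

Suppose that \eqref{eq:closed} holds, and let $f$ be the least of the vectors. It is
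not constant. Let $i$ and $j$ index its smallest and largest coordinates. Then
$b\cdot f>0$, the vector $f^0=f-(b\cdot f)\one$ lies in $S\setminus\{0\}$, and
$f-f^0\in C$. Also, $\lambda\one-f^q\in C$ for all $q$ when $\lambda$ is large.

After rescaling, \eqref{eq:closed} is thus equivalent to the following statement. For
one of the twelve pairs $(i,j)$, some continuous curve with increments in $C$ runs
from $S\setminus\{0\}$ to $\one$ and meets every $G_q$. For the converse implication,
note that such a curve never passes through $0$, because $b$ vanishes at its start
and is positive on $C\setminus\{0\}$.

\medskip\noindent\emph{Step 3: Wedges.} Change coordinates by
$f\mapsto f-\varepsilon(\one\cdot f)\one$, and keep the same names for the transformed
sets and linear functions. The cone $C$ becomes $\R^4_+$, and the ray through $\one$ is
preserved. The vector $b$ and every $q\in Q$ become strictly positive.

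Consider an inequality $h\cdot f\ge0$ defining $G_q$. If $h$ is a multiple of $q$,
discard it. Otherwise let
\[
L=h+\lambda q,\qquad M=-h+\mu q,
\]
where $\lambda$ and $\mu$ are the least real numbers that make these vectors
nonnegative. Both vectors are nonzero and have a zero coordinate, and $L+M$ is a
positive multiple of $q$. So (W1) and (W2) hold.

A path from $S\setminus\{0\}$ to $\one$ crosses $\{f\cdot q=0\}$ at a single point $f$,
where $L\cdot f=h\cdot f$ and $M\cdot f=-h\cdot f$. If $h\cdot f<0$, this point violates
\eqref{eq:free}. If $h\cdot f\ge0$, then $M$ is nonpositive before the crossing and $L$
is nonnegative after it. Hence the path meets every $G_q$ if and only if it is free.
Twelve applications of Theorem A decide the test.
\end{proof}

For the second half of Theorem \ref{thm:main}, call a polyhedron in $\R^4$ a
\emph{gate} if it lies in a hyperplane with a strictly positive normal. Write points
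as $(x,y,z,w)$. Fix $B>0$, and for $c\in[0,B]$ define
\[
e(s)=(s,-s,-B,-B),\qquad
\Psi_c(x,y,z,w)=(x+c,\ z+2B,\ y+2B-c,\ w+2B).
\]
The map $\Psi_c$ is an order isomorphism that sends gates to gates. Consider the sets
\begin{align*}
G_0&=\{e(s):s\in\R\},\\
G_1&=\{x+y=0,\ y+z+w=0,\ z\ge0,\ w\le0\},\\
G_2&=\{x+y+z+w=0,\ z\le0\},\\
G_3&=\{y+z+w=0,\ x=z-w\},\\
G_4&=\{x+y+2w=0,\ x+z=2B\}.
\end{align*}
They are gates, with normals $(1,1,1,1)$, $(1,2,1,1)$, $(1,1,1,1)$, $(1,2,1,3)$ and
$(2,1,1,2)$ respectively.

\begin{lemma}\label{lem:fold}
If a chain contains $e(s)$ and $\Psi_c(e(s'))$ and meets $G_1,\dots,G_4$, then
$s'=|s|-c$. Conversely, if $|s|\le B$, then some finite chain in $[-B,2B]^4$ meets
$G_1,\dots,G_4$ and has least element $e(s)$ and greatest element $\Psi_c(e(|s|-c))$.
\end{lemma}

\begin{proof}
If a linear function with nonnegative coefficients takes the same value at two
comparable points, then the points agree in every coordinate that the function
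involves. We use this repeatedly. Let $a^j$ be a point of the chain in $G_j$.

Comparing $a^1$ with $e(s)$ through $x+y$ gives $a^1=(s,-s,z,w)$, with $z+w=s$ and
$z\ge0\ge w$. The coordinate sums of $e(s)$, $a^2$ and $a^1$ are $-2B$, $0$ and $s$.

If $s\le0$, then $a^1\le a^2$, so $z\le0$. Hence $(z,w)=(0,s)$.

If $s>0$, then $e(s)\le a^2\le a^1$. So the first two coordinates of $a^2$ are $s$ and
$-s$, and the definition of $G_2$ makes its last coordinate nonnegative. Thus
$w\ge0$, and $(z,w)=(s,0)$.

In both cases $z-w=|s|$. Comparing $a^3$ with $a^1$ through $y+z+w$ shows that the
first coordinate of $a^3$ is $|s|$. The function $x+y+2w$ vanishes on both $G_3$ and
$G_4$, so the first coordinate of $a^4$ is also $|s|$. Finally,
\[
\Psi_c(e(s'))=(s'+c,\ B,\ 2B-c-s',\ B),
\]
and comparing this point with $a^4$ through $x+z$ gives $s'+c=|s|$.

For the converse, when $s\ge0$ take
\[
e(s)\le(s,-s,0,0)\le(s,-s,s,0)\le(s,-s,2B-s,0)\le(s,B,2B-s,B).
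\]
The three middle points lie in $G_2$, $G_1\cap G_3$ and $G_4$. When $s<0$ take
\begin{align*}
e(s)&\le(s,-s,0,s)\le(0,-s,0,s)\le(-s,-s,0,s)\\
&\le(-s,-s,2B+s,s)\le(-s,B,2B+s,B).
\end{align*}
The four middle points lie in $G_1$, $G_2$, $G_3$ and $G_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Both problems are in NP by Theorem \ref{thm:char} and (LP). By Remark 3 we may take
$n=5$. We reduce from \textsc{Partition}, which is NP-complete (Karp, 1972): given
positive integers $d_1,\dots,d_m$, decide whether some signed sum
$\pm d_1\pm\dots\pm d_m$ is zero. We construct strict comparisons that have a monotone
completion if the answer is yes, and no completion at all if it is no.

\medskip\noindent\emph{Step 1: Gates.} Put
\[
D=\sum_id_i,\qquad B=2^mD,\qquad c_i=2^{m-i}D,\qquad c_i'=c_i+d_i .
\]
Let $\Sigma(c)$ be the set of all signed sums of $c_1,\dots,c_m$. Two elements of
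$\Sigma(c)$ differ by a multiple of $2D$, while a signed sum of the $d_i$ has absolute
value at most $D$. Hence $\Sigma(c)\cap\Sigma(c')\ne\emptyset$ exactly when the answer
is yes.

Let $\Theta_0$ be the identity and $\Theta_i=\Theta_{i-1}\circ\Psi_{c_i}$. Let
$\mathcal{G}(c)$ consist of the gates $\Theta_{i-1}(G_j)$, for $1\le i\le m$ and
$0\le j\le4$, and the one-point gate $\{\Theta_m(e(0))\}$. Suppose that a chain contains
$e(s)$ and meets every gate of $\mathcal{G}(c)$. By Lemma \ref{lem:fold}, the recursion
\[
s_0=s,\qquad s_i=|s_{i-1}|-c_i
\]
ends with $s_m=0$. Therefore $s\in\Sigma(c)$.

Conversely, let $s\in\Sigma(c)$. Since $c_i\ge\sum_{j>i}c_j$, each $s_i$ is a signed sum
of $c_{i+1},\dots,c_m$. In particular, $|s_i|\le B$ and $s_m=0$. Concatenating the
chains of Lemma \ref{lem:fold} gives a chain with least element $e(s)$ that meets
every gate of $\mathcal{G}(c)$. The same statements hold for $c'$, because
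$c_i'\ge\sum_{j>i}c_j'$ and $\sum_ic_i'=B$.

The involution $\tau(a)=(0,0,-2B,-2B)-a$ reverses the order, sends gates to gates,
and maps $e(s)$ to $e(-s)$. The set $\Sigma(c')$ is symmetric. It follows that some
chain meets all the gates of
\[
\mathcal{G}=\mathcal{G}(c)\cup\tau(\mathcal{G}(c'))
\]
if and only if the answer is yes. In that case the chain constructed above lies in
$(-U,U)^4$, where $U=2B(m+2)+1$. Whatever the answer, each gate meets this box, by
Lemma \ref{lem:fold} with $s=0$.

Intersect all the gates with $[-U,U]^4$ and translate them by $(2U,4U,6U,8U)$. The
equivalence still holds. The interior of the translated box satisfies
$0<a_1<a_2<a_3<a_4$.

\medskip\noindent\emph{Step 2: Comparisons.} Describe each gate by one equation
$\nu\cdot a=\nu_0$ with $\nu\gg0$, together with inequalities $g\cdot a+g_0\ge0$. Write
any further equations as pairs of inequalities, and include the eight inequalities of
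the box. Since the gate contains a positive point, $\nu_0>0$.

The \emph{relaxed gate} keeps the equation and replaces each inequality by
$g\cdot a+g_0>-\varepsilon$. For each ordering of the gates, the least nonnegative
slack in the inequalities that permits a chain in that order, if there is one, is the
value of a linear program. By (LP), we can therefore compute an $\varepsilon\in(0,1)$
of polynomial size with the following property: if a chain meets all the relaxed
gates, then some chain meets all the gates.

For each gate, let $q\in\Delta$ be proportional to $(\nu_0,\nu)$. For each of its
inequalities, let $p\in\Delta$ be proportional to
\[
(\nu_0,\nu)+\eta\,(-g_0-\varepsilon,\ g),
\]
where $\eta>0$ has polynomial size and is small enough to keep all entries positive.
Record the comparison $pPq$, and let $R=\emptyset$. For $\lambda>0$, the vector
$f=\lambda(-1,a)$ satisfies $f\cdot q=0$ and $f\cdot p>0$ for all these $p$ exactly when
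$a$ lies in the relaxed gate.

\medskip\noindent\emph{Step 3: A completion implies the answer yes.} Take a supporting
chain and write $f^q=(-\lambda,y)$, with $y\in\R^4$. The two box inequalities for the
first coordinate give
\[
(U-\varepsilon)\lambda<y_1<(3U+\varepsilon)\lambda ,
\]
so $\lambda>0$. Thus $y/\lambda$ lies in the relaxed gate, and in particular $y\gg0$. If
$(-\lambda,y)\gg(-\lambda',y')$, then $\lambda<\lambda'$ and $y\gg y'\gg0$, so
$y/\lambda\gg y'/\lambda'$. These points therefore form a chain that meets all the
relaxed gates, and the answer is yes.

\medskip\noindent\emph{Step 4: The answer yes implies a monotone completion.} Take a
finite chain in the open box that meets all the gates. Join its distinct points by
segments, and prolong the resulting curve by rays in the directions $\pm\one$. This
gives an increasing curve $\gamma:\R\to\R^4$ along which each $\nu\cdot\gamma$ is
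strictly increasing.

For $\zeta>0$, every coordinate of the curve $v\mapsto\gamma(v)+\zeta v\one$ is strictly
increasing. As $\zeta\to0$, its crossing point with the hyperplane of each gate
converges to that of $\gamma$. For small $\zeta$, the crossing points therefore lie in
the relaxed gates and in the open box.

List the distinct crossing points as $a^1\ll\dots\ll a^l$. For small $\kappa>0$, the
vectors
\[
(1-j\kappa)(-1,a^j),\qquad j=1,\dots,l,
\]
increase strictly with $j$ in every coordinate, and each has strictly increasing
coordinates. Assign to each $q$ the vector belonging to its crossing point. This is a
monotone supporting chain, and Theorem \ref{thm:char} gives a monotone completion.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Afriat, S. N. (1967). The construction of utility functions from expenditure data.
\emph{International Economic Review} 8, 67--77.

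Baker, K. A. and A. F. Pixley (1975). Polynomial interpolation and the Chinese
remainder theorem for algebraic systems. \emph{Mathematische Zeitschrift} 143, 165--174.

Banchoff, T. (1967). Critical points and curvature for embedded polyhedra.
\emph{Journal of Differential Geometry} 1, 245--256.

Camerer, C. F. and T.-H. Ho (1994). Violations of the betweenness axiom and
nonlinearity in probability. \emph{Journal of Risk and Uncertainty} 8, 167--196.

Canny, J. and J. Reif (1987). New lower bound techniques for robot motion planning
problems. \emph{Proceedings of the 28th FOCS}, 49--60.

Caradonna, P. and C. P. Chambers (2024). Revealed invariant preference.
arXiv:2408.04573.

Chambers, C. P. and F. Echenique (2016). \emph{Revealed Preference Theory}. Cambridge
University Press.

Cherchye, L., T. Demuynck, B. De Rock and P. Hjertstrand (2015). Revealed preference
tests for weak separability: An integer programming approach. \emph{Journal of
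Econometrics} 186, 129--141.

Chew, S. H. (1983). A generalization of the quasilinear mean with applications to the
measurement of income inequality and decision theory resolving the Allais paradox.
\emph{Econometrica} 51, 1065--1092.

Chew, S. H. (1989). Axiomatic utility theories with the betweenness property.
\emph{Annals of Operations Research} 19, 273--298.

Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty:
Weakening the independence axiom. \emph{Journal of Economic Theory} 40, 304--318.

Echenique, F. (2014). Testing for separability is hard. arXiv preprint.

Feldman, P. and J. Rehbeck (2022). Revealing a preference for mixtures: An
experimental study of risk. \emph{Quantitative Economics} 13, 761--786.

Ferrante, J. and C. Rackoff (1975). A decision procedure for the first order theory of
real addition with order. \emph{SIAM Journal on Computing} 4, 69--76.

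Finocchiaro, J. and R. Frongillo (2018). Convex elicitation of continuous properties.
\emph{Advances in Neural Information Processing Systems} 31.

Fishburn, P. C. (1975). Separation theorems and expected utilities. \emph{Journal of
Economic Theory} 11, 16--34.

Gauthier, C., R. Malhotra and A. Troccoli Moretti (2026). A frequentist approach to
revealed preference analysis. arXiv:2208.03737.

Gul, F. (1991). A theory of disappointment aversion. \emph{Econometrica} 59, 667--686.

Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of
Computer Computations}, 85--103. Plenum.

Lin, Y.-H. (2026). On the (non-)uniqueness of random non-expected utility.
arXiv:2607.15790.

Polisson, M., J. K.-H. Quah and L. Renou (2020). Revealed preferences over risk and
uncertainty. \emph{American Economic Review} 110, 1782--1820.

Quah, J. K.-H. and R. Tang (2026). Revealed convex preference. arXiv preprint.

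Rose, H. (1958). Consistency of preference: The two-commodity case. \emph{Review of
Economic Studies} 25, 124--125.

Scapparone, P. (1999). Existence of a convex extension of a preference relation.
\emph{Decisions in Economics and Finance} 22, 5--11.

Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.

Varian, H. R. (1982). The nonparametric approach to demand analysis.
\emph{Econometrica} 50, 945--973.

\endgroup
\end{document}
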